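# Exact singularity of the polaron energy at the topological transition of a $p+ip$ Fermi superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the energy of an impurity in a two-dimensional $p+ip$ superfluid responds to the topological transition, keeping all quasiparticle excitations. We prove that the second derivative of the polaron energy jumps by $-T/(\pi\Delta^2)$, where $\Delta$ is the pairing amplitude and $T\neq0$ is the zero-energy forward scattering amplitude of a fermion off the polaron. The proof holds for any impurity mass at weak coupling. For heavy mobile impurities it holds at any repulsion, and at any attraction weaker than a resonant value. For a static impurity we treat every coupling and find that the order of the singularity depends on the interaction. At the resonance the ground-state energy has a cusp, and beyond it the even-parity energy has one. We also derive a formula for the jump of the Chevy variational energy at general mass and coupling.

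## I. Introduction

An impurity dressed by the excitations of a topological medium carries information about that medium [1,2]. A natural test case is the two-dimensional $p+ip$ superfluid. Its gap closes when the chemical potential $\mu$ vanishes [3], in a transition of third order [4]. Qin, Cui, and Yi [5] studied a mobile impurity in this background with a Chevy-type ansatz [6,7] containing one pair of quasiparticles. They found numerically that the second derivative of the polaron energy is discontinuous at $\mu=0$, and concluded that this holds for any impurity-fermion interaction. The size of the jump was not derived. Moreover, truncation to one pair is uncontrolled at $\mu=0$, where arbitrarily many pairs cost arbitrarily little energy.

Later work treated a mobile impurity in the Kitaev chain by exact diagonalization [8], and a static impurity in a gapped $s$-wave superfluid by functional determinants [9]. Bound states and parity crossings at static impurities in topological superconductors are also well known [10–12]. To our knowledge, the singularity found in Ref. [5] has not been established or evaluated beyond the ansatz.

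In this work, we prove an exact formula for it. We sum the impurity-fermion scattering to all orders along each impurity path, and then sum the recoil by a convergent expansion. This adapts the method of Abdesselam and Hasler for the weakly coupled bosonic Nelson model [13], and the idea of Rivasseau's loop vertex expansion [14]. The step that allows strong coupling is a bound on the scattering operator that holds for every path, even at the gapless point.

In Sec. II we set up the model. In Sec. III we state and prove the result for the polaron. In Sec. IV we treat the static impurity at all couplings, including the molecular state. Section V is a summary.

## II. Model

We use the model of Ref. [5] in the thermodynamic limit, with $\hbar=1$. The background is described by

$$h_{\bf k}=\xi_k\sigma_z+\Delta(k_x\sigma_x+k_y\sigma_y),\qquad \xi_k=\epsilon_k-\mu,\qquad \epsilon_k=\frac{k^2}{2m},$$

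with $\Delta>0$ and quasiparticle energy $E_k=(\xi_k^2+\Delta^2k^2)^{1/2}$. We write $\int_k=\int_{k<k_c}d^2k/(2\pi)^2$, where $k_c$ is the cutoff. The density is $n=\frac12\int_k(1-\xi_k/E_k)$.

The impurity has mass $M$ and couples with strength $g$ to the density $\psi^\dagger\psi$ at its position, with $\psi({\bf r})=\int_ke^{i{\bf k\cdot r}}a_{\bf k}$. At zero total momentum, in the frame of the impurity [15],

$$H=\sum_{\bf k}E_k\alpha^\dagger_{\bf k}\alpha_{\bf k}+\frac{{\bf P}^2}{2M}+g\,\psi^\dagger(0)\psi(0), \tag{1}$$

where $\alpha_{\bf k}$ annihilates a quasiparticle and ${\bf P}$ is the fermion momentum. For $g<0$, the two-body binding energy $E_b$ is fixed by $1/g=-\int_k(\epsilon_k+k^2/2M+E_b)^{-1}$.

We define the polaron energy as the threshold of the spectral function of the bare impurity:

$$E_p=\lim_{\beta\to\infty}e_\beta,\qquad e_\beta=-\frac{\ln Z_\beta}{\beta},\qquad Z_\beta=\langle{\rm BCS}|e^{-\beta H}|{\rm BCS}\rangle . \tag{2}$$

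The limit exists by the spectral theorem.

Let $\mathbb E$ denote the average over Brownian paths ${\bf x}_t$ with variance $t/M$ per component. The Feynman-Kac formula and Wick's theorem give

$$Z_\beta=\mathbb E\,e^{-S[x]},\qquad S[x]=gn\beta-\tfrac12\ln{\det}_2(1+gK_x). \tag{3}$$

Here $\det_2(1+A)=\det[(1+A)e^{-A}]$. The operator $K_x$ acts on $L^2([0,\beta];\mathbb C^2)$ with kernel $K(t-s,{\bf x}_t-{\bf x}_s)$, where

$$K(t,{\bf r})=\frac12\int_k e^{i{\bf k\cdot r}-E_k|t|}\left[\sigma_z\,{\rm sgn}\,t+\frac{\xi_k+i\Delta(k_y\sigma_x-k_x\sigma_y)}{E_k}\right] \tag{4}$$

is the Nambu propagator times $\sigma_z$. Wick's theorem gives the weight of each path as a power series in $g$. Its square is entire in $g$, as is the determinant, so the identity is not restricted to small $g$.

With $\epsilon_\Delta=2m\Delta^2$ and $\epsilon_c=k_c^2/2m$, we define

$$\Pi=\int_k\frac{\xi_k}{E_k^2}\bigg|_{\mu=0}=\frac m{2\pi}\ln\Big(1+\frac{\epsilon_c}{\epsilon_\Delta}\Big),\qquad g_c=-\frac1\Pi,\qquad T_\infty=\frac1{1/g+\Pi}. \tag{5}$$

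Primes denote $\mu$ derivatives at fixed $\Delta$ unless stated otherwise, and $[f]=f(0^+)-f(0^-)$.

## III. Polaron state

Our main result is the following.

**Theorem.** *Let $g>g_c$ and $g\ne0$. There is a finite mass $M_0(g)$, of order $g^2$ as $g\to0$, such that the following holds for $M_0<M\le\infty$ and $\mu$ near zero. The energy $E_p$ is the bottom of the spectrum of $H$, including both fermion parities. It is continuously differentiable in $\mu$, its second derivative is continuous on each side of $\mu=0$ with finite limits, and*

$$[E_p'']=-\frac{T}{\pi\Delta^2},\qquad \left|\frac T{T_\infty}-1\right|\le\frac12\sqrt{\frac{M_0}M}. \tag{6}$$

*Here $T$ is the forward scattering amplitude defined in Eq. (16). In particular, the jump is nonzero and its sign is opposite to that of $g$.*

In the proof, $\langle t\rangle=1+|t|$. Constants $C$ may depend on $m,\Delta,k_c$ and $g$, and stay bounded as $g\to0$. They never depend on $\beta$, $M$, $\mu$, the path, or the order of a derivative.

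### A. Background propagator

For $|\mu|\le\epsilon_\Delta/4$,

$$E_k^2=\mu^2+\epsilon_k(\epsilon_\Delta-2\mu)+\epsilon_k^2\ge\mu^2+\Delta^2k^2/2 .$$

We need two properties of $K$. First, for $j=0,1,2$ and any spatial derivative of order $a\ge0$,

$$|t|^a\,|\partial_{\bf r}^a\partial_\mu^jK(t,{\bf r})|\le a!\,C^{a+1}\langle t\rangle^{j-2}. \tag{7}$$

Second, at fixed $(t,{\bf r})$ all these derivatives have limits as $\mu\to0^\pm$, and the two limits agree with one exception:

$$[K''(t,{\bf r})]=\frac{\mathbb 1}{\pi\Delta^2}. \tag{8}$$

To see this, note that the $j$th $\mu$ derivative of the integrand in Eq. (4) is bounded by $CE_k^{-j}e^{-E_k|t|/2}$. Also $(k|t|)^a\le a!\,C^ae^{E_k|t|/4}$. Integration over ${\bf k}$ gives Eq. (7) for $j=0,1$. For $j=2$ and $a\ge1$, one factor of $k$ cancels one factor $1/E_k$, and the same argument applies. Dominated convergence gives continuity in these cases.

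Now take $j=2$ and $a=0$. Terms in which a derivative acts on the exponential are bounded by $C(|t|/E_k+t^2)e^{-E_k|t|}$, so their integrals are bounded and continuous. The remaining off-diagonal term has size $C/k^2$ and unit angular momentum. Angular integration bounds it by $C\int dk\,|J_1(kr)|/k$, which is finite uniformly in $r$. It is therefore bounded and continuous too.

The remaining diagonal term contains

$$\partial_\mu^2\frac{\xi_k}{E_k}=\frac{3\mu\Delta^2k^2}{E_k^5}-\frac{3\epsilon_k\Delta^2k^2}{E_k^5}.$$

The second part is $O(1/k)$. The first has a bounded integral and concentrates at ${\bf k}=0$. Rescaling $\Delta^2k^2=\mu^2y$ gives its limiting weight,

$$\frac{3\,{\rm sgn}\,\mu}{4\pi\Delta^2}\int_0^\infty\frac{y\,dy}{(1+y)^{5/2}}=\frac{{\rm sgn}\,\mu}{\pi\Delta^2}.$$

This proves Eqs. (7) and (8). It also gives $[n'']=-1/(\pi\Delta^2)$.

### B. Scattering along an arbitrary path

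We show that, for $g>g_c$ and $|\mu|\le\mu_0(g)$, every path satisfies

$$\mathcal T_x\equiv g(1+gK_x)^{-1}=g-g^2R_x,\qquad |R_x(t,s)|\le C\langle t-s\rangle^{-2}. \tag{9}$$

The $\sigma_z$ term and the pairing term in Eq. (4) are anti-Hermitian along any path. The Hermitian part of $K_x$ thus has the kernel

$$\int_k e^{i{\bf k}\cdot({\bf x}_t-{\bf x}_s)}\,\xi_k\,\frac{e^{-E_k|t-s|}}{2E_k}.$$

For each ${\bf k}$, the path enters only through conjugation by a phase. The kernel $e^{-E|t-s|}/2E$ defines a positive operator of norm at most $E^{-2}$. Since $\xi_k\ge0$ at $\mu=0$, we obtain there

$$0\le{\rm Re}\,K_x\le\Pi,\qquad {\rm Re}(1+gK_x)\ge\min(1,1+g\Pi)>0. \tag{10}$$

By Eq. (7), $|K_\mu-K_{\mu=0}|\le C\min(\langle t\rangle^{-2},|\mu|\langle t\rangle^{-1})$. The time integral of this bound vanishes as $\mu\to0$. Hence $U=(1+gK_x)^{-1}$ has norm at most $C$ for $|\mu|\le\mu_0$. The same holds for all couplings between $0$ and $g$, which fixes the logarithm in Eq. (3).

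The decay in Eq. (9) is of the type proved by Jaffard for matrices [16]. We give a direct argument. Fix $s$ and let $f(t)=(1+\eta|t-s|)^{3/4}$. The Schur test gives

$$\|fK_xf^{-1}-K_x\|\le C\int du\,\langle u\rangle^{-2}\big[(1+\eta|u|)^{3/4}-1\big],$$

which vanishes as $\eta\to0$. For a small fixed $\eta$, therefore, $\|fUf^{-1}\|\le C$.

Now $R_x(\cdot,s)=UK_x(\cdot,s)$, and both $fK_x(\cdot,s)$ and $1/f$ are square integrable. The Cauchy-Schwarz inequality gives $\int dt\,|R_x(t,s)|\le C$. The adjoint gives the same bound for rows. Thus $U=1-gR_x$ is bounded on $L^1$, $L^2$ and $L^\infty$, and $R_x=UK_x$ has a bounded kernel.

Let $K_j$ have the kernel $(t-s)^jK_x(t,s)$. Commuting $R_x$ twice with multiplication by $t$ shows that $(t-s)^2R_x(t,s)$ is the kernel of

$$UK_2U-2g\,UK_1UK_1U .$$

By Eq. (7), $K_2$ maps $L^1$ to $L^\infty$, while $K_1$ maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$. The displayed operator therefore maps $L^1$ to $L^\infty$, so its kernel is bounded. This proves Eq. (9).

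### C. Summation of the recoil

Let $D_\tau=\delta/\delta\dot{\bf x}_\tau$. Acting on a propagator line from $s$ to $t$, it gives $\pm\nabla_{\bf r}K$ if $\tau$ lies between $s$ and $t$, and zero otherwise. Any variation of the propagator gives

$$\delta S=g\beta\,\delta n-\tfrac12{\rm Tr}[(\mathcal T_x-g)\,\delta K_x],\qquad \delta\mathcal T_x=-\mathcal T_x\,\delta K_x\,\mathcal T_x . \tag{11}$$

Hence $D_{\tau_1}\cdots D_{\tau_d}S$ is a sum of loops $\pm\frac12{\rm Tr}[\mathcal T_xK_{A_1}\cdots\mathcal T_xK_{A_\ell}]$. There is at most one loop for each ordered partition $(A_1,\dots,A_\ell)$ of $\{1,\dots,d\}$. The line $K_A$ carries the derivatives in $A$. For $\ell=1$, $\mathcal T_x$ is replaced by $\mathcal T_x-g$.

Define

$$\|F\|_d=\sup_{\tau_1}\int d\tau_2\cdots d\tau_d\,\sup_x|D_{\tau_1}\cdots D_{\tau_d}F| .$$

Each integrated $\tau$ gives the length $|t|$ of its line. The fixed $\tau_1$ gives the same factor when the loop is translated in time. By Eqs. (7) and (9), the loop is then bounded by a convolution of functions $\langle t\rangle^{-2}$ and delta functions, evaluated at zero. This is at most $g^2C^d\prod_i|A_i|!$. The sum of $\prod_i|A_i|!$ over ordered partitions equals $2^{d-1}d!$.

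Two $\mu$ derivatives multiply the number of loops by $O(d^2)$. They produce either two lines bounded by $\langle t\rangle^{-1}$, or one bounded line together with at least one integrable line. Both convolutions are finite, the first by the Cauchy-Schwarz inequality. One derivative is treated in the same way. Thus

$$|\partial_\mu^jS|\le C\beta,\qquad \|\partial_\mu^jS\|_d\le g^2C^d\,d!\qquad(j\le2,\ d\ge1). \tag{12}$$

We now use the Brydges-Kennedy-Abdesselam-Rivasseau formula [17,18]. For smooth functionals of a Gaussian variable with bounded derivatives, it gives the joint cumulant as

$$\kappa(F_1,\dots,F_p)=\sum_{\mathfrak t}\int_{[0,1]^{p-1}}\!dw\;\mathbb E_w\prod_{(ij)\in\mathfrak t}\left[\frac1M\int_0^\beta d\tau\,D^{(i)}_\tau\!\cdot D^{(j)}_\tau\right]\prod_iF_i[x^{(i)}]. \tag{13}$$

The sum runs over trees on $p$ labeled vertices, with one parameter $w$ per edge. Under the Gaussian measure $\mathbb E_w$, each replica $x^{(i)}$ is the original Brownian motion. The covariance between two replicas is multiplied by the smallest $w$ on the tree path joining them. We apply the formula to polygonal paths and refine them, which is justified by our path-independent bounds.

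Integrate the times from the leaves toward a root. A vertex of degree $d_i$ gives $\|S\|_{d_i}$, and the root gives an extra factor $\beta$. There are $(p-2)!/\prod_i(d_i-1)!$ trees with given degrees, and $\sum_id_i=2p-2$. Therefore $\sum_{\mathfrak t}\prod_id_i!\le8^p(p-2)!$, and

$$\frac1{p!}\,|\partial_\mu^j\kappa_p(S,\dots,S)|\le C\beta g^2\left(\frac{Cg^2}M\right)^{p-1}\qquad(p\ge2,\ j\le2). \tag{14}$$

Choose $M_0=C_1g^2$ with $C_1$ large. For $M>M_0$, the series

$$\ln\mathbb E\,e^{-\lambda S}=\sum_{p\ge1}\frac{(-\lambda)^p}{p!}\kappa_p(S,\dots,S) \tag{15}$$

converges for $|\lambda|\le2$. Its exponential agrees near $\lambda=0$ with the entire function $\mathbb E\,e^{-\lambda S}$, so Eq. (15) holds at $\lambda=1$. The resulting series for $e_\beta$, $e_\beta'$ and $e_\beta''$ converge uniformly in $\beta$ and $\mu$.

The same expansion identifies $E_p$ as the ground-state energy. Let $\phi$ contain finitely many quasiparticles in bounded, compactly supported orbitals. By Wick's theorem, $\langle\phi|e^{-\beta H}|\phi\rangle=\mathbb E[e^{-S}F_\phi]$, where $F_\phi$ is a Pfaffian of propagators between the end points of the path. Each entry is a free line, or a free line minus two lines joined by $\mathcal T_x$. These lines obey Eq. (7) with $j=0$, up to a prefactor. Hence the $d$th derivative of $F_\phi$, integrated over all $d$ times, is at most $C_\phi C^dd!$, with no factor $\beta$.

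Taking $F_\phi$ as the root in Eq. (13) gives $\langle\phi|e^{-\beta H}|\phi\rangle\le C_\phi'Z_\beta$. These states span a dense subspace, so $H$ has no spectrum below $E_p$.

### D. The jump

We first show that the functions $e_\beta''$ are equicontinuous on $[0,\mu_0]$ and on $[-\mu_0,0]$, with one-sided values at zero. By uniform convergence, it suffices to treat a fixed order $p$. The term $gn''$ was treated in Sec. III A.

Compare two values of $\mu$ on the same side, changing one factor at a time. A change of $\mathcal T_x$ reduces to a change of one line, by the resolvent identity. Take the vertex containing the changed line as the root, and bound all other factors independently of the paths. The change in $e''_\beta$ is then bounded by a finite sum of terms

$$\int dt\,b(t)\,\mathbb E\,\delta(t,{\bf x}_{|t|}).$$

Here $\delta$ is the modulus of the change in the expression bounded in Eq. (7), and $b$ bounds the rest of the loop. We have $\delta\le C\langle t\rangle^{j-2}$, and $b(t)\langle t\rangle^{j-2}$ is integrable by the estimate leading to Eq. (12). Also $\delta\to0$ pointwise as the two values of $\mu$ approach each other. Dominated convergence gives equicontinuity, with a modulus independent of $\beta$.

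Since $e_\beta\to E_p$, the Arzelà-Ascoli theorem shows that $e_\beta'$ and $e_\beta''$ converge uniformly on each side to $E_p'$ and $E_p''$. Each $e_\beta'$ is continuous at zero, so $E_p'$ is continuous. Furthermore, $[E_p'']=\lim_\beta[e_\beta'']$.

Write $\langle F\rangle_S=\mathbb E[e^{-S}F]/Z_\beta$. Then

$$\beta e_\beta''=\langle S''\rangle_S-\langle S'^2\rangle_S+\langle S'\rangle_S^2 .$$

Only $S''$ is discontinuous. Insert Eq. (8) and $[n'']=-1/(\pi\Delta^2)$ in Eq. (11). This gives $[S'']=-\Theta/(\pi\Delta^2)$, and hence the first part of Eq. (6), with

$$\Theta[x]=\frac12\int_0^\beta\!\!\int_0^\beta dt\,ds\;{\rm tr}\,\mathcal T_x(t,s),\qquad T=\lim_{\beta\to\infty}\frac{\langle\Theta\rangle_S}{\beta}\bigg|_{\mu=0}. \tag{16}$$

The limit exists by the preceding argument. Since $\mathcal T_x$ is the amputated fermion propagator along the path, $T$ is the exact scattering amplitude at zero energy and momentum.

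It remains to estimate $T$. The functional $\Theta$ is a loop closed by a constant line, so it obeys the derivative bound in Eq. (12). Equation (13) then gives

$$|\langle\Theta\rangle_S-\mathbb E\Theta|\le C\beta g^4/M .$$

Next, $|\nabla_{\bf r}K|\le C\langle t\rangle^{-3}$ and $\mathbb E|{\bf x}_t|\le(2t/M)^{1/2}$. The resolvent identity therefore gives

$$|\mathbb E\Theta-\Theta[0]|\le C\beta g^2M^{-1/2}.$$

For the path at rest, $\int dt\,K(t,0)=\Pi\,\mathbb 1$. Applied to a constant function, $1/g+K_x$ thus gives $T_\infty^{-1}$, up to an error $O(\langle t\rangle^{-1}+\langle\beta-t\rangle^{-1})$. Hence $\Theta[0]=\beta T_\infty+O(\ln\beta)$. Altogether,

$$|T-T_\infty|\le C(g^2M^{-1/2}+g^4/M).$$

Since $|g|\le C|T_\infty|$, enlarging $C_1$ gives the second part of Eq. (6). This completes the proof.

At any fixed mass, expanding $\mathcal T_x$ and using $\mathbb E\,e^{i{\bf k\cdot x}_t}=e^{-k^2t/2M}$ gives

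$$T=g-g^2\int_k\frac{\epsilon_k}{E_k(E_k+k^2/2M)}+O(g^3). \tag{17}$$

### E. Self-consistent backgrounds

Derivatives with respect to $\Delta$ preserve the bounds (7) and are continuous at $\mu=0$. The proof therefore also applies along a curve $\Delta(\mu)$ that is $C^1$, and $C^2$ up to zero on each side. The jump of $K''$ acquires the term $[\Delta'']\,\partial_\Delta K$, so that of $E_p''$ acquires $[\Delta'']\,\partial_\Delta E_p$.

At fixed $p$-wave coupling, the gap equation fixes $\int_kk^2/E_k$. This integral is $C^2$, since the second $\mu$ derivative of its integrand is $O(1/k)$. Thus $[\Delta'']=0$, and Eq. (6) is unchanged.

At fixed density, the choice made in Ref. [5], we have $[\Delta'']=-[n'']/\partial_\Delta n$, with $\partial_\Delta n>0$. Hence

$$\left[\frac{d^2E_p}{d\mu^2}\right]_n=-\frac1{\pi\Delta^2}\left(T-\frac{\partial_\Delta E_p}{\partial_\Delta n}\right). \tag{18}$$

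The two terms cancel at first order in $g$, as they must for the Hartree energy $gn$.

### F. Variational energy

Equation (8) also determines the jump of the variational energy $\mathcal E$, with no smallness condition on $g$ or $1/M$. The closed equation of Ref. [5] reads

$$\Gamma_kA_{\bf k}=v_k\psi_0+u_{\bf k}\int_{k'}\frac{u^*_{{\bf k}'}A_{{\bf k}'}}{\Omega_{{\bf kk}'}},\qquad \psi_0=\frac1{\mathcal E}\int_kv_kA_{\bf k}. \tag{19}$$

Here $u_{\bf k}\propto e^{i\theta_{\bf k}}$ and the real $v_k$ are the coherence factors, and

$$\Omega_{{\bf kk}'}=E_k+E_{k'}+\frac{|{\bf k+k}'|^2}{2M}-\mathcal E,\qquad \Gamma_k=\frac1g+\int_{k'}\frac{|u_{{\bf k}'}|^2}{\Omega_{{\bf kk}'}} .$$

Assume that at $\mu=0$ the level is nondegenerate, with $\mathcal E<0$, $\psi_0\ne0$ and $\inf_k|\Gamma_k|>0$. The last condition separates it from the molecule-quasiparticle continuum. Rotational symmetry then makes $A_{\bf k}$ isotropic. The quadratic form of Eq. (19) has the energy derivative

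$$\mathcal N=|\psi_0|^2+\frac12\int_k\int_{k'}\frac{|u_{{\bf k}'}A_{\bf k}-u_{\bf k}A_{{\bf k}'}|^2}{\Omega_{{\bf kk}'}^2}>0,$$

so $\mathcal E$ is a simple zero of the Fredholm determinant.

In the Fredholm series, each momentum carries one bilinear $|u|^2$, $v^2$, $uv$ or $u^*v$, times a smooth function of $({\bf k},E_k)$. Hadamard's inequality allows termwise differentiation. As in Sec. III A, the terms of size $1/k$ in the second $\mu$ derivative are continuous. So are the odd terms of size $1/k^2$, because they multiply Lipschitz functions of ${\bf k}$. The only discontinuity is a point weight $1/(\pi\Delta^2)$ at ${\bf k}=0$ in $|u|^2$, with the opposite weight in $v^2$.

We can thus compute the jump by adding modes at ${\bf k}=0$ and eliminating their amplitudes:

- A mode with $(u,v)=(1,0)$ and small weight $c$ shifts $\Gamma_k$ by $c/\Omega_{{\bf k}0}$. Its own amplitude vanishes by angular symmetry.
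- A mode with $(u,v)=(0,1)$ and weight $-c$ has amplitude $\psi_0/\Gamma_0$. It changes the quadratic form by $c|\psi_0|^2/\Gamma_0$.

The implicit function theorem now gives

$$[\mathcal E'']=-\frac{1}{\pi\Delta^2\mathcal N}\left(\frac{|\psi_0|^2}{\Gamma_0}+\int_k\frac{|A_{\bf k}|^2}{\Omega_{{\bf k}0}}\right). \tag{20}$$

At fixed density, the same extra term as in Eq. (18) appears, with $\mathcal E$ in place of $E_p$. At weak coupling $A_{\bf k}\simeq gv_k\psi_0$, and Eq. (20) reproduces Eq. (17) through order $g^2$.

## IV. Molecular state

For $M=\infty$ the Hamiltonian is quadratic, and we can follow the singularity through $g_c$. Let

$$\mathcal K(\omega)=\int dt\,e^{i\omega t}K_{11}(t,0)=\int_k\frac{\xi_k+i\omega}{\omega^2+E_k^2}.$$

The off-diagonal entries of $K(t,0)$ vanish by angular symmetry. Summing the shifts of the quasiparticle levels with the identity $|a|-|b|=\int\frac{d\omega}{2\pi}\ln\frac{a^2+\omega^2}{b^2+\omega^2}$ gives the ground-state energy

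$$E_0=gn-\int\frac{d\omega}{2\pi}\,{\rm Re}\big[\ln(1+g\mathcal K)-g\mathcal K\big]. \tag{21}$$

For small $\mu\ne0$ the gap is $|\mu|$. Subgap levels $\pm z$ solve

$$\frac1g+\int_k\frac{\xi_k+z}{E_k^2-z^2}=0. \tag{22}$$

The integral increases with $z$. As the coupling is turned on, a single pair of levels crosses zero when $1+g\mathcal K(0)=0$, and the ground-state parity changes [10,11]. The ground state is an even polaron if $1+g\mathcal K(0)>0$, and an odd molecule if $1+g\mathcal K(0)<0$.

**Away from resonance.** Let $g\neq g_c$. At $\mu=0$, $1+g\mathcal K$ has no real zero, because ${\rm Im}\,\mathcal K\ne0$ for $\omega\ne0$. Wiener's lemma states that the reciprocal of such a function is again one plus the Fourier transform of an integrable function. Thus $T(\omega)=g/(1+g\mathcal K)$ equals $g$ plus such a transform, and the integrable function depends continuously on $\mu$. Differentiation gives

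$$E_0''=gn''-{\rm Re}\int\frac{d\omega}{2\pi}\Big[(T(\omega)-g)\,\mathcal K''-T(\omega)^2\mathcal K'^2\Big].$$

The last term is continuous by Eq. (7) and Plancherel's theorem. The other terms, evaluated in the time domain with Eq. (8), give $[E_0'']=-T_\infty/(\pi\Delta^2)$. For attractive interactions and $k_c\to\infty$ this becomes

$$[E_0'']=-\frac{4}{\epsilon_\Delta\ln(E_b/\epsilon_\Delta)}. \tag{23}$$

At any cutoff, the resonance $g=g_c$ lies at $E_b=\epsilon_\Delta$.

**Beyond resonance.** For $g<g_c$ the ground state is a molecule. The lowest state of the even sector, which contains the Chevy states, has one additional quasiparticle. The integral in Eq. (22) equals

$$\Pi+O\!\left(|\mu|\ln\frac1{\mu^2-z^2}\right).$$

Any subgap root therefore has $\mu^2-z^2\le e^{-c/|\mu|}$ for some $c>0$. The lowest even energy is $E_{\rm even}=E_0+|\mu|$, up to an exponentially small term. Its one-sided slopes at zero differ by

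$$[E_{\rm even}']=2. \tag{24}$$

**At resonance.** For $g=g_c$, write

$$F\equiv\frac1{g_c}+\mathcal K=(i\omega-\mu)B+Y,$$

$$B=\int_k\frac1{\omega^2+E_k^2},\qquad Y=\int_k\frac{\epsilon_k}{\omega^2+E_k^2}-\Pi .$$

Let $\rho^2=\omega^2+\mu^2$, so that the denominator is $\rho^2+\epsilon_k(\epsilon_\Delta-2\mu)+\epsilon_k^2$. For small $\rho$, integration over $\epsilon_k$ shows that $B$ is of order $\ln(1/\rho)$, and that

$$Y=O(|\mu|+\rho^2B),\qquad B'=O(|\mu|/\rho^2+B),\qquad Y'=O(1).$$

It follows that

$${\rm Re}\,F=-\mu B\,(1+O(B^{-1}))+O(\omega^2B),\qquad {\rm Re}\,F'=-B\,(1+O(B^{-1})).$$

Together with ${\rm Im}\,F=\omega B$, these give

$${\rm Re}\frac{F'}F=\frac{\mu}{\rho^2}\,(1+O(B^{-1}))+O(1).$$

We insert this in $E_0'=-\int\frac{d\omega}{2\pi}{\rm Re}(F'/F)$. The leading term contributes $-\frac12{\rm sgn}\,\mu$, and its relative $O(B^{-1})$ correction vanishes as $\mu\to0$. The bounded remainder, and the region of large $\omega$, have the same limit on both sides by dominated convergence. Hence

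$$[E_0']=-1. \tag{25}$$

Here $1+g_c\mathcal K(0)$ has the sign of $\mu$. At this coupling, the polaron-molecule transition coincides with the topological transition.

Finally, the density constraint does not remove the jump (23) at large cutoff. Fix $\Delta$ and $E_b\ne\epsilon_\Delta$, and set $\mu=0$. With constants independent of the cutoff,

$$|\partial_\Delta\mathcal K|\le C\min(1,|\omega|^{-1},\epsilon_c^2|\omega|^{-3}),\qquad |1/g+\mathcal K|\ge c\ln(2+\min(|\omega|,\epsilon_c)).$$

The second bound follows from the real part at large $|\omega|$, and from the absence of zeros at bounded $\omega$. Thus $\partial_\Delta E_0=O(\ln\ln\epsilon_c)$, whereas $\partial_\Delta n$ grows as $\ln\epsilon_c$. The extra term in Eq. (18) tends to zero.

## V. Summary

We have shown that the topological transition produces a jump $-T/(\pi\Delta^2)$ in the second derivative of the exact polaron energy. The jump measures the amplitude for the gapless fermion to scatter off the polaron. At fixed density it receives the correction in Eq. (18). The static solution shows that the order of the singularity depends on the interaction. At $E_b=2m\Delta^2$ the slope of the ground-state energy jumps by $-1$, and at stronger binding the slope of the even-parity energy jumps by $2$.

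Our results concern the mean-field background of Ref. [5]. The theorem assumes a finite cutoff, and we have not optimized $M_0$. It does not cover finite masses with $g\le g_c$, or light impurities at strong coupling. For the equal-mass parameters plotted in Ref. [5], we therefore have only the variational formula (20), under its stated assumptions. An exact treatment of that regime remains open.
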